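\documentclass[11pt]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\calA}{\mathcal A}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\calS}{\mathcal S}
\newcommand{\calT}{\mathcal T}
\newcommand{\calW}{\mathcal W}
\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\bOmega}{\overline{\Omega}}
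\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title[Jensen Deficits and Continuous Subsolutions]{Determinant Formulas for Jensen Deficits\\ and the Continuous Subsolution Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Jensen deficit in Wikstr\"om's dual formula for
inhomogeneous Monge--Amp\`ere envelopes, and pass from continuous
densities to measures. Given a measure $\nu$ and a positive current $T$
with $dd^cT=\mu-\delta_x$, we define a cost $C_\nu(T)$ which equals
$n\int(f\det T_{ac})^{1/n}dV$ when $\nu=f\,dV$. On a B-regular domain,
for every Radon measure $\nu$ vanishing on pluripolar sets, the Perron
envelope with boundary data $\varphi$ is given at every point by
\[
        \inf_{(\mu,T)}\left(\int_{\partial\Omega}\varphi\,d\mu-C_\nu(T)\right).
\]
For a class of tame measures, containing all finite measures in the real
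case and all $L^p$ densities, $p>1$, in the complex case, the infimum is
attained and the deficit is the maximal cost. This settles the real and
complex deficit identities left open by Wikstr\"om. Tameness cannot be
replaced by the existence of a continuous subsolution. In every
dimension $n\geq3$ we construct a measure on the ball with a continuous
subsolution and a discontinuous solution, which answers Ko{\l}odziej's
continuous subsolution problem in the negative in these dimensions.
\end{abstract}

\maketitle

\section{Introduction}

Edwards' theorem \cite{Ed} writes the upper envelope of a cone of
functions below an obstacle as an infimum of integrals against Jensen
measures. For convex and plurisubharmonic functions it represents the
solution of the homogeneous Monge--Amp\`ere equation. Wikstr\"om
\cite{W26} recently carried this principle over to the inhomogeneous
equation. Let $\calF$ be the cone of convex, or plurisubharmonic,
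functions on a bounded domain $\Omega$ that are continuous on $\bOmega$.
Let $J_x$ be its set of Jensen measures on $\partial\Omega$ for
$x\in\Omega$, and put
\[
 \calA_\nu=\{u\in\calF:\MA(u)\geq\nu\},\qquad
 P_\nu\varphi(x)=\sup\{u(x):u\in\calA_\nu,\ u|_{\partial\Omega}\leq\varphi\}.
\]
For $\nu=f\,dV$ with $f\in C(\bOmega)$, his abstract separation theorem
gives \cite[Theorems~4.4 and~5.3]{W26}
\begin{equation}\label{eq:wik}
 P_\nu\varphi(x)=\inf_{\mu\in J_x}\left(\int\varphi\,d\mu-B_\nu(x,\mu)\right),
 \qquad
 B_\nu(x,\mu)=\inf_{u\in\calA_\nu}\left(\int u\,d\mu-u(x)\right).
\end{equation}

The deficit $B_\nu$ is defined through the same subsolutions as the
envelope, so one wants an independent expression for it. Wikstr\"om
proposed one. Call a positive matrix-valued measure $T$ a Jensen current
for $(x,\mu)$ if its pairing with the Hessian of each test function
$\phi$ is $\int\phi\,d\mu-\phi(x)$, and let $G$ be its Lebesgue density.
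He showed that
\[
 \mathcal D_f(x,\mu)=\sup_T\ n\int_\Omega(f\det G)^{1/n}\,dV
\]
bounds the Jensen gap of smooth subsolutions from below. He left open
whether $\mathcal D_f$ equals the deficit, in the real and in the complex
case, and he postponed singular right-hand sides.

We deal with both matters. A Jensen current can be multiplied by the
Hessian of any continuous convex or plurisubharmonic function. This lets
us define its determinant relative to an arbitrary measure $\nu$, and
hence a cost $C_\nu(T)$ extending the integral above. Call $\nu$ tame if
it has a continuous subsolution and its restrictions to small sets have
uniformly small ones. For tame $\nu$ we prove
(Theorem~\ref{thm:main})
\[
 B_\nu(x,\mu)=\max_T C_\nu(T),\qquad
 P_\nu\varphi(x)=\min_{(\mu,T)}\left(\int\varphi\,d\mu-C_\nu(T)\right).
\]
Here $T$ runs over the Jensen currents satisfying an admissibility
condition, which is automatic if $\Omega$ is convex or has continuous
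boundary. Thus $\mathcal D_f$ is the deficit for all $f\in L^1$ on every
bounded convex domain in $\R^n$ (Theorem~\ref{thm:real}), and for all
$f\in L^p$, $p>1$, on every bounded domain in $\C^n$ with continuous
boundary (Theorem~\ref{thm:complex}). On arbitrary domains the
admissibility condition cannot be omitted
(Proposition~\ref{prop:slit}). On B-regular domains we remove tameness as
well. The envelope of all plurisubharmonic subsolutions is given by the
second formula, with an infimum, for every Radon measure that vanishes
on pluripolar sets (Theorem~\ref{thm:general}).

It remains to ask whether one continuous subsolution already makes $\nu$
tame. This would solve Ko{\l}odziej's continuous subsolution problem: if
$\nu\leq\MA(v)$ for some $v\in\calF$ vanishing on the boundary of a
strictly pseudoconvex domain, is the solution of $\MA(u)=\nu$ with zero
boundary values continuous? See \cite{DGZ,KN}. A bounded solution exists
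by \cite{K95}. It is continuous if $n=1$, if $v$ is H\"older continuous
\cite{Ng}, if the modulus of continuity of $v$ satisfies a Dini condition
\cite{KN}, or if $\nu$ varies little under a suitable compact group
\cite{HDLH}. The general problem is recorded as open in December 2026 in
\cite[Remark~2.9]{HDLH}. We show that the answer is no for every $n\geq3$
(Theorem~\ref{thm:counter}). For the same measure the deficit identity
fails. The construction is suggested by the dual formula: a current can
collect a fixed cost in many small steps, while two extra variables
record the places it has visited.

Several ingredients have predecessors. For continuous densities on
strictly pseudoconvex domains, the formula for the envelope is a
counterpart of Gaveau's stochastic control formula \cite{Ga}, with
currents playing the part of the occupation measures of Fleming--Vermes
\cite{FV}. The passage from Jensen measures to positive currents is due
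to Duval--Sibony \cite{DuS} and Harvey--Lawson \cite{HL}. Products of
$dd^c$-closed currents with continuous potentials were defined by
Dinh--Sibony \cite{DS}; we give the direct argument needed here. Our
relative determinant is a local analogue of the volume of curve classes
studied by Lehmann--Xiao \cite{LX}. As in \cite{W26}, concavity comes from
Dinew's inequality \cite{Di}.

We do not decide the continuous subsolution problem for $n=2$. For
measures that are not tame we make no claim that the infimum over
currents is attained.

Section~\ref{sec:abstract} proves the duality theorem in both settings at
once. Sections~\ref{sec:real} and~\ref{sec:complex} treat the real and
the complex equation, and Section~\ref{sec:counter}, whose construction
can be read independently, contains the counterexample. The last section
relates optimal currents to the linearized equation without smoothness
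assumptions.

\section{The Abstract Determinant Duality Theorem}\label{sec:abstract}

In the \emph{real case}, $\Omega\subset\R^n$ is a bounded convex domain,
$Hu=D^2u$, $\calS(U)$ is the cone of locally convex functions on an open
set $U$, and $\MA$ is the Alexandrov measure. In the \emph{complex case},
$\Omega\subset\C^n$ is any bounded domain,
$Hu=(\partial_j\bar\partial_ku)$, $\calS(U)=\PSH(U)\cap C(U)$, and $\MA$
is the Bedford--Taylor measure \cite{BT}. In both cases we normalize so
that $\MA(u)=\det Hu\,dV$ for smooth $u$. Matrices are symmetric or
Hermitian, and $A:B=\operatorname{tr}(AB)$. We write $\|\cdot\|$ for the
supremum norm on $\bOmega$ and $u_\eps=u*\rho_\eps$ for the standard
mollification. We fix $x\in\Omega$ and put
\[
 \Delta_\mu(u)=\int u\,d\mu-u(x).
\]

Let $\calF=\calS(\Omega)\cap C(\bOmega)$, and let $\calW$ be the cone
$\calS$ of the whole space. Every $w\in\calS(U)$ agrees near a given
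point $p\in U$ with a member of $\calW$. Indeed, let
$q(y)=A(|y-p|^2-2r^2)$ with $r$ small and $A$ large, and take
$\max\{w,q\}$ on $B(p,2r)$ and $q$ outside.

Throughout, $\nu$ is a positive Radon measure on $\Omega$, vanishing on
pluripolar sets in the complex case. Let $m(u)^n$ be the density of the
part of $\MA(u)$ that is absolutely continuous with respect to $\nu$.
Thus $\MA(u)\geq g^n\nu$ means $m(u)\geq g$, for $g\geq0$. For locally
bounded plurisubharmonic functions, or convex functions, we have
\begin{gather}
 m(u+w)\geq m(u)+m(w)\quad\nu\text{-a.e.},\label{eq:super}\\
 \MA(u)\geq g^n\,dV\ \Longrightarrow\ (\det Hu_\eps)^{1/n}\geq g*\rho_\eps,
 \label{eq:moll}\\
 \MA(\max\{u,w\})\geq\one_{\{u\geq w\}}\MA(u)+\one_{\{u<w\}}\MA(w).
 \label{eq:max}
\end{gather}
Dinew's inequality \cite[Theorem~1.3]{Di} states that if
$\MA(u_i)\geq g_i^n\nu$ for $1\leq i\leq n$, then the mixed measure of
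the $u_i$ is at least $g_1\cdots g_n\nu$. It gives \eqref{eq:super} by
multilinearity. With $n-1$ copies of a quadratic function it gives
$A:Hu\geq n(\det A)^{1/n}g\,dV$ for constant $A>0$, and \eqref{eq:moll}
follows by mollifying and minimizing over $A$; see also \cite{GLZ}.
Inequality \eqref{eq:max} is the maximum principle of Bedford--Taylor and
Demailly. The real versions follow by considering
$u(\operatorname{Re}z)$, whose complex Monge--Amp\`ere measure is
$4^{-n}\MA(u)\otimes dy$. Note that $\nu\otimes dy$ never charges a
pluripolar set.

\subsection*{Jensen currents and their determinants}

\begin{definition}
A \emph{Jensen current} at $x$ is a pair $(\mu,T)$, where $\mu$ is a
probability measure on $\partial\Omega$ and $T$ is a finite positive
semidefinite matrix-valued measure on $\bOmega$, such that
\[
 \int_{\bOmega}H\phi:dT=\Delta_\mu(\phi)\quad\text{for all smooth }\phi.
\]
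\end{definition}

In the complex case $T$ is the coefficient matrix of a positive current
of bidimension $(1,1)$ with $dd^cT=\mu-\delta_x$, up to normalization.

\begin{lemma}[Multiplication by a cutoff]\label{lem:cutoff}
Let $\chi\in C_c^\infty(\Omega)$ and $w,w'\in\calW$, with
$\|w-w'\|<\tau\leq1$. There is a continuous function $\psi$ with
\[
 H\psi\geq\chi(Hw-Hw')\ \text{ in }\Omega,\qquad
 \|\psi\|\leq C(1+\|w\|+\|w'\|)\sqrt\tau,
\]
where $C$ depends only on $\chi$ and $\Omega$. If $w$ and $w'$ are smooth,
so is $\psi$.
\end{lemma}

\begin{proof}
Put $h=w-w'$ and
\[
 \psi=\chi h+\tau^{-1/2}h^2+2\sqrt\tau\,(w+w')+C_0\sqrt\tau\,|y|^2 .
\]
By mollification it suffices to check the Hessian inequality for smooth
$w,w'$. Write $H(fg)=fHg+gHf+\langle f,g\rangle$. The bracket is symmetric
and bilinear, and $\langle f,f\rangle\geq0$. Hence, on $\bOmega$,
\[
 \langle\chi,h\rangle+\tau^{-1/2}\langle h,h\rangle
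 \geq-\tfrac14\sqrt\tau\,\langle\chi,\chi\rangle,
 \qquad
 hHh\geq-\tau(Hw+Hw').
\]
It follows that
$H\psi-\chi Hh\geq hH\chi-\frac14\sqrt\tau\langle\chi,\chi\rangle
+C_0\sqrt\tau I$. This is nonnegative if $C_0$ is large in terms of
$\chi$.
\end{proof}

\begin{proposition}[Products]\label{prop:product}
Let $(\mu,T)$ be a Jensen current, $U\subset\Omega$ open, and
$w\in\calS(U)$. Then $Hw_\eps:T$ converges weakly on $U$ to a positive
measure $Hw:T$. This measure is local in $w$, and weakly continuous under
locally uniform convergence of $w$.
\end{proposition}

\begin{proof}
For smooth $w,w'\in\calW$, Lemma~\ref{lem:cutoff} gives
\[
 \int\chi(Hw-Hw'):dT\leq\Delta_\mu(\psi)\leq2\|\psi\|,
\]
and likewise with $w$ and $w'$ interchanged. So for every $w\in\calW$ the
numbers $\int\chi Hw_\eps:dT$ converge, and the limits obey the same
estimate. Locality is clear from the construction. The general case
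follows by local extension to $\calW$; along a locally uniformly
convergent sequence one can use a single quadratic $q$.
\end{proof}

\begin{definition}
A Jensen current $(\mu,T)$ is \emph{admissible} if
\[
 (Hu:T)(\Omega)\leq\Delta_\mu(u)\quad\text{for all }u\in\calF .
\]
The set of admissible Jensen currents at $x$ is denoted by $\calT_x$. The
\emph{determinant of $T$ relative to $\nu$} and the \emph{cost} of $T$ are
\[
 a_T=\operatorname*{ess\,inf}_{w\in\calW}\frac{d(Hw:T)/d\nu}{m(w)},
 \qquad C_\nu(T)=\int_\Omega a_T\,d\nu .
\]
The numerator is the density of the absolutely continuous part, the
quotient is $+\infty$ where $m(w)=0$, and the infimum is taken in the
lattice of measurable functions modulo $\nu$-null sets.
\end{definition}

Thus $a_T$ is the largest function with $Hw:T\geq a_T\,m(w)\,\nu$ for all
$w\in\calW$, where $0\cdot\infty=0$. By locality the same inequality holds
for $w\in\calS(\Omega)$. Consequently, for $(\mu,T)\in\calT_x$ we have
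$\mu\in J_x$ and
\begin{equation}\label{eq:weak}
 \int_\Omega a_T\,m(u)\,d\nu\leq\Delta_\mu(u)\qquad(u\in\calF).
\end{equation}
Replacing $\nu$ by $\one_E\nu$ does not change $a_T$ on $E$.

\begin{proposition}[Absolutely continuous data]\label{prop:ac}
If $\nu=f\,dV$ and $G$ is the Lebesgue density of $T$, then
$a_Tf=n(f\det G)^{1/n}$ almost everywhere on $\{f>0\}$.
\end{proposition}

\begin{proof}
Test with quadratic functions whose Hessians $A$ run through a countable
dense set of positive definite matrices. Since
$\inf_A(A:G)(\det A)^{-1/n}=n(\det G)^{1/n}$, this gives the upper bound
for $a_T$. Conversely, let $w\in\calW$ and $g=f^{1/n}m(w)$. By the
arithmetic-geometric mean inequality and \eqref{eq:moll},
\[
 Hw_\eps:T\geq n(\det G)^{1/n}(g*\rho_\eps)\,dV .
\]
Fatou's lemma gives $Hw:T\geq n(f\det G)^{1/n}m(w)\,dV$.
\end{proof}

\subsection*{Duality}

The central step is a converse to \eqref{eq:weak}: every weighted
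improvement of Jensen's inequality comes from a current.

\begin{theorem}[Realization]\label{thm:realize}
Let $\mu$ be a probability measure on $\partial\Omega$ and let $a\geq0$ be
a Borel function with
\begin{equation}\label{eq:refined}
 \int_\Omega a\,m(u)\,d\nu\leq\Delta_\mu(u)\qquad(u\in\calF).
\end{equation}
Then there is a $T$ with $(\mu,T)\in\calT_x$ and $a_T\geq a$
$\nu$-almost everywhere.
\end{theorem}

\begin{proof}
Let $X$ be the real vector space of matrix-valued measures on $\Omega$
spanned by the continuous matrix fields on $\bOmega$ (times $dV$) and by
the measures $\chi Hw$, with $\chi\in C_c^\infty(\Omega)$ and
$w\in\calW$. For $\alpha\in X$ put
\[
 p(\alpha)=\inf\{\Delta_\mu(u):u\in C(\bOmega),\ Hu\geq\alpha\text{ in }\Omega\}.
\]
Each $\alpha$ is dominated by the Hessian of a member of $\calW$, so
$p<\infty$. If $Hu\geq\alpha$ and $Hu'\geq-\alpha$, then $u+u'\in\calF$
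and $\Delta_\mu(u)\geq-\Delta_\mu(u')$. Hence $p$ is finite and sublinear.

We claim that for finitely many $\chi_i\geq0$ and $w_i\in\calW$,
\begin{equation}\label{eq:MO}
 \sum_i\int\chi_i\,a\,m(w_i)\,d\nu\leq p\Bigl(\sum_i\chi_iHw_i\Bigr).
\end{equation}
Let $u\in C(\bOmega)$ and $Hu\geq\sum\chi_iHw_i$. Then $u\in\calF$. If
$D\subset\Omega$ is a ball and $c_i=\inf_D\chi_i$, then
$u-\sum c_iw_i\in\calS(D)$. So $m(u)\geq\sum c_im(w_i)$ on $D$ by
\eqref{eq:super}. Letting $D$ run through a countable base gives
$m(u)\geq\sum\chi_im(w_i)$ almost everywhere, and \eqref{eq:refined}
yields \eqref{eq:MO}.

The Mazur--Orlicz theorem \cite{MO} says that, given a sublinear $p$ and
pairs $(\alpha_i,\beta_i)\in X\times\R$, there is a linear $L\leq p$ with
$L(\alpha_i)\geq\beta_i$ for all $i$, provided that
$\sum t_i\beta_i\leq p(\sum t_i\alpha_i)$ for all finite nonnegative
combinations. By \eqref{eq:MO} we obtain a linear $L\leq p$ with
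\begin{equation}\label{eq:L}
 L(\chi Hw)\geq\int\chi\,a\,m(w)\,d\nu\qquad(\chi\geq0,\ w\in\calW).
\end{equation}
If $M\leq0$ is a continuous field, then $L(M)\leq p(M)\leq0$. So on
continuous fields $L$ is represented by a positive matrix-valued measure
$T$ on $\bOmega$. For smooth $\phi$ we have
$L(\pm H\phi)\leq\pm\Delta_\mu(\phi)$, and therefore $(\mu,T)$ is a Jensen
current.

Lemma~\ref{lem:cutoff} shows that $p(\pm\chi(Hw-Hw_\eps))$ is bounded
above by a quantity tending to $0$ with $\eps$. Hence
\[
 L(\chi Hw)=\lim_{\eps\to0}L(\chi Hw_\eps)=\int\chi\,d(Hw:T),
\]
and \eqref{eq:L} gives $a_T\geq a$. Finally, let $u\in\calF$ and
$0\leq\chi\leq1$. A partition of unity gives $\chi Hu=\sum\chi_iHw_i$ with
$w_i\in\calW$ equal to $u$ near the support of $\chi_i$. Since
$Hu\geq\chi Hu$,
\[
 \int\chi\,d(Hu:T)=L(\chi Hu)\leq p(\chi Hu)\leq\Delta_\mu(u).
\]
Thus $(\mu,T)$ is admissible.
\end{proof}

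The weight $a$ will be a Lagrange multiplier. For the next lemma, let
$\calG$ be either $\calF$ or, in the complex case,
$\PSH(\Omega)\cap L^\infty(\Omega)$. Write $u^*$ for the upper
semicontinuous extension of $u$ to $\bOmega$. Let $\sigma$ be $\delta_x$
or normalized Lebesgue measure on a ball $B(x,r)\Subset\Omega$. For
$(\psi,g)\in C(\partial\Omega)\times L^\infty(\nu)$ put
\[
 \Phi(\psi,g)=\sup\left\{\int u\,d\sigma:
 u\in\calG,\ u^*|_{\partial\Omega}\leq\psi,\ m(u)\geq g\right\}.
\]

\begin{lemma}[Multipliers]\label{lem:mult}
Suppose that $\Phi(0,1)>-\infty$, and that $\Phi(0,\one_{E_j})\to0$
whenever Borel sets $E_j$ decrease to the empty set. Then $\Phi$ is finite
and superlinear. Every linear functional $\Lambda\geq\Phi$ has the form
\[
 \Lambda(\psi,g)=\int\psi\,d\mu-\int ga\,d\nu,
 \qquad(\mu,T)\in\calT_x,\quad 0\leq a\leq a_T .
\]
In particular, for each $\varphi\in C(\partial\Omega)$ some
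$(\mu,T)\in\calT_x$ satisfies
$\int\varphi\,d\mu-C_\nu(T)\leq\Phi(\varphi,1)$.
\end{lemma}

\begin{proof}
We have $\min\psi+\|g\|_\infty\Phi(0,1)\leq\Phi(\psi,g)\leq\max\psi$, and
superlinearity follows from \eqref{eq:super}. Since
$\Lambda(\psi,0)\geq\min\psi$ for all $\psi$, the functional
$\Lambda(\cdot,0)$ is a probability measure $\mu$. Put
$\ell(g)=-\Lambda(0,g)$. For $g\leq0$ we have $\Phi(0,g)=0$, so $\ell$ is
positive. Also $\ell(\one_{E_j})\leq-\Phi(0,\one_{E_j})\to0$. Hence $\ell$
is countably additive, and $\ell=a\nu$ with $0\leq a\in L^1(\nu)$. For
$u\in\calF$ and $g=\min\{m(u),k\}$,
\[
 u(x)\leq\int u\,d\sigma\leq\Phi(u|_{\partial\Omega},g)
 \leq\int u\,d\mu-\int ga\,d\nu .
\]
Letting $k\to\infty$ gives \eqref{eq:refined}, and
Theorem~\ref{thm:realize} supplies $T$. For the last assertion, the
Hahn--Banach theorem gives a linear $\Lambda\geq\Phi$ with equality at
$(\varphi,1)$.
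\end{proof}

\begin{definition}
The measure $\nu$ is \emph{tame} if $\calA_\nu\neq\emptyset$ and, whenever
Borel sets $E_j$ decrease to the empty set, there are $v_j\in\calF$ with
$\MA(v_j)\geq\one_{E_j}\nu$ and $\|v_j\|\to0$.
\end{definition}

\begin{theorem}[Determinant duality]\label{thm:main}
Let $\nu$ be tame. For every $\mu\in J_x$,
\begin{equation}\label{eq:deficit}
 B_\nu(x,\mu)=\max\{C_\nu(T):(\mu,T)\in\calT_x\},
\end{equation}
and for every $\varphi\in C(\partial\Omega)$,
\begin{equation}\label{eq:envelope}
 P_\nu\varphi(x)=\min_{(\mu,T)\in\calT_x}
 \left(\int\varphi\,d\mu-C_\nu(T)\right).
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:weak}, $C_\nu(T)\leq\Delta_\mu(u)$ for $u\in\calA_\nu$ and
$(\mu,T)\in\calT_x$. This gives one inequality in each formula.
Lemma~\ref{lem:mult} with $\calG=\calF$ and $\sigma=\delta_x$ completes
the proof of \eqref{eq:envelope}.

For \eqref{eq:deficit}, consider on $L^\infty(\nu)$ the finite sublinear
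functional
\[
 b(g)=\inf\{\Delta_\mu(u):u\in\calF,\ m(u)\geq g\}.
\]
Choose a linear $\ell\leq b$ with $\ell(1)=b(1)=B_\nu(x,\mu)$. Since
$b(g)=0$ for $g\leq0$, the functional $\ell$ is positive. By tameness
$\ell(\one_{E_j})\leq2\|v_j\|\to0$ when $E_j\downarrow\emptyset$, so
$\ell=a\nu$. Taking $g=\min\{m(u),k\}$ gives \eqref{eq:refined}. The
current from Theorem~\ref{thm:realize} then has
$C_\nu(T)\geq\int a\,d\nu=B_\nu(x,\mu)$.
\end{proof}

Together, \eqref{eq:deficit} and \eqref{eq:envelope} contain
\eqref{eq:wik}. The following criterion verifies admissibility.

\begin{lemma}[Automatic admissibility]\label{lem:adm}
Suppose that every $u\in\calF$ is a uniform limit on $\bOmega$ of smooth
functions $u_j$ belonging to $\calS$ on neighbourhoods of $\bOmega$. Then
every Jensen current is admissible.
\end{lemma}

\begin{proof}
We have $(Hu_j:T)(\Omega)\leq\int_{\bOmega}Hu_j:dT=\Delta_\mu(u_j)$. By
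Proposition~\ref{prop:product}, $Hu_j:T\to Hu:T$ weakly on $\Omega$, and
the mass of an open set is lower semicontinuous.
\end{proof}

\section{Real Alexandrov Subsolutions}\label{sec:real}

In the real case $J_x$ consists of the probability measures on
$\partial\Omega$ with barycenter $x$. The Jensen stresses of \cite{W26}
are the Jensen currents with no mass on $\partial\Omega$, and the real
quantity $\mathcal D_f$ is the supremum over these. The test functions
there are $C^2(\bOmega)$, in which smooth functions are dense by dilation.

\begin{theorem}[Real deficit identity]\label{thm:real}
Let $\Omega\subset\R^n$ be a bounded convex domain. Every Jensen current
is admissible, and \eqref{eq:deficit} and \eqref{eq:envelope} hold for
every finite positive Borel measure $\nu$. If $\nu=f\,dV$ with
$0\leq f\in L^1(\Omega)$, then
\[
 B_\nu(x,\mu)=\mathcal D_f(x,\mu)\qquad(\mu\in J_x).
\]
\end{theorem}

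\begin{proof}
Dilation and mollification verify the hypothesis of Lemma~\ref{lem:adm}.
For a Borel set $E$, solve $\MA(v)=\one_E\nu$ with zero boundary values on
a fixed ball containing $\bOmega$. Alexandrov's estimate gives
$\|v\|\leq C\nu(E)^{1/n}$; see \cite[Sections~1.4 and~1.6]{Gu}. So $\nu$
is tame and Theorem~\ref{thm:main} applies.

Let $\nu=f\,dV$. Proposition~\ref{prop:ac} gives
$\mathcal D_f\leq B_\nu$. It remains to move a maximizing current $T$,
with density $G$, off the boundary. Assume $x=0$. For $0<t<1$, let $T^t$
be $t^2$ times the image of $T$ under $y\mapsto ty$. It is carried by
$\Omega$, and
\[
 \int H\phi:dT^t=\int\phi(ty)\,d\mu(y)-\phi(0).
\]
For $y\in\partial\Omega$, the measure $\mu_y=t\delta_y+(1-t)\mu$ has
barycenter $p=ty\in\Omega$. As in \cite[Proposition~4.5]{W26}, define
$\Gamma_y$ by
\[
 \int M:d\Gamma_y=\int\!\!\int_0^1(1-s)\,(y'-p)^{\mathsf T}
 M(p+s(y'-p))(y'-p)\,ds\,d\mu_y(y').
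\]
This measure is carried by $\Omega$, and Taylor's formula gives
$\int H\phi:d\Gamma_y=\int\phi\,d\mu_y-\phi(ty)$. Since
$\int\mu_y\,d\mu(y)=\mu$, the sum $T^t+\int\Gamma_y\,d\mu(y)$ is a Jensen
stress for $(0,\mu)$. Its density is at least $t^{2-n}G(\cdot/t)$, which
tends to $G$ in $L^1$ as $t\to1$. Fatou's lemma along a subsequence gives
$\mathcal D_f\geq C_\nu(T)=B_\nu$.
\end{proof}

\begin{remark}
The cost sees singular measures. Let $\Omega$ be the unit ball, $x=0$,
$\nu=\delta_0$, and $\mu$ uniform on the sphere. A convex $u$ lies above
$u(0)$ plus the support function of $\partial u(0)$. Urysohn's inequality,
with equality for a round cone, gives $B_\nu(0,\mu)=|\Omega|^{-1/n}$. So a
maximizing current has $a_T(0)=|\Omega|^{-1/n}$.
\end{remark}

\section[Plurisubharmonic Subsolutions]{Plurisubharmonic Subsolutions:\\ Tame and General Measures}\label{sec:complex}

Let $\Omega\subset\C^n$ be bounded. Fix a ball $\mathbb B\supset\bOmega$,
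and let $\operatorname{Cap}$ be the Bedford--Taylor capacity relative to
$\mathbb B$.

\begin{theorem}[Complex deficit identity]\label{thm:complex}
Suppose that $\nu\leq A\operatorname{Cap}^{1+\alpha}$ on Borel sets for
some $A,\alpha>0$. This holds in particular if $\nu=f\,dV$ with
$f\in L^p(\Omega)$, $p>1$. Then $\nu$ is tame, so \eqref{eq:deficit} and
\eqref{eq:envelope} hold. If $\partial\Omega$ is locally the graph of a
continuous function, then every Jensen current is admissible, and
$B_\nu(x,\mu)=\mathcal D_f(x,\mu)$ for all such $f$ and all $\mu\in J_x$,
the supremum being attained.
\end{theorem}

\begin{proof}
By Ko{\l}odziej's theorem \cite[Chapter~4]{K05}, a measure on $\Omega$
bounded by $A'\operatorname{Cap}^{1+\alpha'}$ has a continuous potential
on $\overline{\mathbb B}$, whose norm is controlled by $A'$, $\alpha'$ and
the domains. Densities in $L^p$ satisfy such a bound. Choose $\theta>0$
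with $(1+\alpha)(1-\theta)>1$. Then
\[
 \nu(E\cap F)\leq\nu(E)^\theta
 \bigl(A\operatorname{Cap}(F)^{1+\alpha}\bigr)^{1-\theta}.
\]
By homogeneity $\one_E\nu$ has a continuous potential of norm at most
$C\nu(E)^{\theta/n}$, so $\nu$ is tame. On domains with continuous
boundary, the hypothesis of Lemma~\ref{lem:adm} is the approximation
theorem of Avelin--Hed--Persson \cite{AHP}. The last assertion follows
from Proposition~\ref{prop:ac}.
\end{proof}

\begin{proposition}[Admissibility is needed]\label{prop:slit}
There are a bounded domain $\Omega\subset\C^2$, a continuous $f\geq0$,
and $\mu\in J_0$ with $B_{f\,dV}(0,\mu)=0<\mathcal D_f(0,\mu)$.
\end{proposition}

\begin{proof}
Let $\Omega$ be the unit bidisc with the set
$\{|z_1|=\frac12,\ |z_2|\geq\frac12\}$ removed, and let $\mu$ be Haar
measure on the unit torus. The sub-mean inequality on the disc
$\{z_2=0\}$, and then on the discs $\{z_1=c\}$ with $|c|\to1$, shows that
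$\mu\in J_0$. The function
\[
 u=\max\bigl\{0,\ |z|^2-\tfrac12-3\bigl|\log|2z_1|\bigr|\bigr\}
\]
vanishes near $\{|z_1|=\frac12,\ |z_2|<\frac12\}$ and so belongs to
$\calF$. It also vanishes at $0$ and on the torus, and $Hu=I$ on the
nonempty open set $W=\Omega\cap\{u>0\}$. Choose a nonzero $f\in C_c(W)$
with $0\leq f\leq1$. Then $B_{f\,dV}(0,\mu)=0$.

For $0<s<1$, sweep $\delta_0$ to the circle $\{|z_1|=s,\ z_2=0\}$, then to
the torus $\{|z_1|=s,\ |z_2|=1\}$, and then to the unit torus, each time
by the Riesz formula in one variable. This gives a Jensen current for
$(0,\mu)$ on the closed bidisc, which is $\bOmega$. Average over $s$. The
middle step then contributes a density $\operatorname{diag}(0,g)$ with
$g>0$ almost everywhere. Averaging this current with its image under
$z_1\leftrightarrow z_2$ gives $\det G>0$ almost everywhere.
\end{proof}

\subsection*{General measures on B-regular domains}

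Now let $\Omega$ be B-regular, so that every continuous function on
$\partial\Omega$ extends to a member of $\calF$. For a possibly unbounded
plurisubharmonic $u\not\equiv-\infty$ we write $\MA(u)\geq\nu$ if
\[
 \MA(\max\{u,-t\})\geq\one_{\{u>-t\}}\nu\quad\text{for all }t .
\]
For bounded $u$ this has its usual meaning. Let $\widehat P_\nu\varphi$ be
the supremum of all such $u$ with $u^*\leq\varphi$ on $\partial\Omega$,
where $\sup\emptyset=-\infty$. If the Dirichlet problem has a bounded
solution, then it equals $\widehat P_\nu\varphi$, by \eqref{eq:max} and
the comparison principle.

\begin{lemma}[Lusin-type approximation]\label{lem:lusin}
Let $u$ be plurisubharmonic and bounded above, with $\MA(u)\geq\nu$. There
are $w_j\in\calF$ decreasing to $u^*$ on $\bOmega$, and decreasing Borel
sets $E_j$ with $\nu(\bigcap E_j)=0$, such that
$\MA(w_j)\geq\one_{\Omega\setminus E_j}\nu$.
\end{lemma}

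\begin{proof}
By \cite[Theorem~4.1]{W01} there are $u_i\in\calF$ decreasing to $u^*$ on
$\bOmega$. Let $\nu'$ be a finite measure with the same null sets as
$\nu$. Since $u$ is finite $\nu$-almost everywhere, we may pass to a
subsequence with $\nu'(\{u_i-u>1/i\})\leq2^{-i}$. Using the supremum
device of \cite{W01}, put
\[
 w_j=\sup_{i\geq j}\,(u_i-1/i),\qquad
 E_j=\bigcup_{i\geq j}\{u_i-u>1/i\}.
\]
For $k>j$, the function
$W_k=\max\{u_k,\max_{j\leq i<k}(u_i-1/i)\}$ lies in $\calF$ and satisfies
$W_k-1/k\leq w_j\leq W_k$. Hence $w_j\in\calF$. Moreover
$u^*\leq w_j\leq u_j$, and $w_j=u$ on $\Omega\setminus E_j$. Apply
\eqref{eq:max} to $\max\{u,-t\}$ and $w_j$, with $t>\|w_j\|$.
\end{proof}

\begin{theorem}[Dual formula for arbitrary measures]\label{thm:general}
Let $\Omega$ be bounded and B-regular, and let $\nu$ be any positive Radon
measure on $\Omega$ vanishing on pluripolar sets. For every
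$\varphi\in C(\partial\Omega)$ and every $x\in\Omega$,
\[
 \widehat P_\nu\varphi(x)=\inf_{(\mu,T)\in\calT_x}
 \left(\int\varphi\,d\mu-C_\nu(T)\right)\in[-\infty,\infty).
\]
Unless it is identically $-\infty$, the envelope is itself a competitor.
In particular, $\nu$ has a bounded subsolution if and only if $C_\nu$ is
bounded on $\bigcup_x\calT_x$.
\end{theorem}

\begin{proof}
Denote the infimum by $I(x)$. For a competitor $u$ and
$(\mu,T)\in\calT_x$, Lemma~\ref{lem:lusin} and \eqref{eq:weak} give
\[
 u(x)\leq w_j(x)\leq\int w_j\,d\mu-\int_{\Omega\setminus E_j}a_T\,d\nu .
\]
By monotone convergence, $\widehat P_\nu\varphi(x)\leq I(x)$.

For the converse we use three known results on $\mathbb B$. A finite
measure vanishing on pluripolar sets has a density with respect to
$\MA(\psi)$ for some bounded plurisubharmonic $\psi$ with zero boundary
values \cite[Theorem~5.11]{Ce}. A measure dominated by such an $\MA(\psi)$
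equals $\MA(h)$ for some $h$ of the same kind \cite{K95}. Finally, such an
$h$ satisfies $\int|h|^n\,dV\leq C\int\MA(h)$ \cite{Bl}.

The first result, applied to a finite measure equivalent to $\nu$, gives
finite measures $\nu_k=\one_{F_k}\nu$ increasing to $\nu$, with
$\nu_k\leq k\MA(\psi)$. The other two show that each $\one_E\nu_k$ has a
bounded nonpositive potential whose $L^n$ norm is at most
$C\nu_k(E)^{1/n}$. So Lemma~\ref{lem:mult} applies to $\nu_k$, with
$\calG=\PSH(\Omega)\cap L^\infty(\Omega)$ and $\sigma$ normalized Lebesgue
measure on $B(x,r)$.

Let $U_k$ be the envelope of the bounded competitors for $\nu_k$ and
$\varphi$. These are stable under maxima. They are dominated by $-h_0$,
where $h_0\in\calF$ has boundary values $-\varphi$. By Choquet's lemma and
the Bedford--Taylor theorem for increasing sequences, $U_k^*$ is again a
bounded competitor, so $U_k=U_k^*$ in $\Omega$. Since
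$C_\nu\geq C_{\nu_k}$, Lemma~\ref{lem:mult} gives
$I(x)\leq\int U_k\,d\sigma$. Letting $r\to0$ gives $I(x)\leq U_k(x)$.

The $U_k$ decrease to a function $U\geq I$. If $U\equiv-\infty$ we are
done. Otherwise $U$ is plurisubharmonic, and by \eqref{eq:max}
\[
 \MA(\max\{U_k,-t\})\geq\one_{\{U>-t\}}\nu_j\qquad(k\geq j).
\]
Letting $k\to\infty$ and then $j\to\infty$ shows that $U$ is a competitor
for $\nu$. Hence $I\leq U\leq\widehat P_\nu\varphi\leq I$. The last
assertion is the case $\varphi=0$.
\end{proof}

The next statement extends \cite[Theorem~5.10 and Corollary~5.11]{W26}
from continuous densities to tame measures.

\begin{corollary}[Approximation and continuity]\label{cor:approx}
Let $\Omega$ be B-regular and $\nu$ tame. If $u$ is plurisubharmonic and
bounded above with $\MA(u)\geq\nu$, then $u^*$ is the limit on $\bOmega$
of a decreasing sequence in $\calA_\nu$. Moreover
$\widehat P_\nu\varphi=P_\nu\varphi$, and this function is continuous in
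$\Omega$.
\end{corollary}

\begin{proof}
Take $w_j$ and $E_j$ from Lemma~\ref{lem:lusin}. Choose $v_j\in\calF$ with
$v_j\geq0$, $\|v_j\|\to0$ and $\MA(v_j)\geq\one_{E_j}\nu$. The functions
$\widehat u_j=w_j+v_j+1/j$ lie in $\calA_\nu$ and converge to $u^*$. For
fixed $j$ we have $\widehat u_k\leq\widehat u_j$ when $k$ is large, so a
subsequence decreases. The two envelopes agree by Theorems~\ref{thm:main}
and~\ref{thm:general}. One is lower and the other upper semicontinuous.
\end{proof}

\section{A Continuous Subsolution without a Continuous Solution}
\label{sec:counter}

In this section $n\geq3$, and points of $\C^n$ are written
$(z,\xi)\in\C\times\C^{n-1}$. We first construct measures that have large
potentials, although they are dominated by $\MA(v)$ with $v$ uniformly
close to the maximal function $\log^+|z|$.

The idea is as follows. The function $v$ has many narrow valleys of depth
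$\eta$ in the variable $z$. A current gains a cost of order $\eta$ by
climbing out of a valley, and it reaches a new one except for a fraction
of its mass of order $\eta$. Each climb also enlarges $\xi$, which fills
the valley just used. The relative sizes of $\log|\xi_1|$ and
$\log|\xi_2|$ encode the itinerary, so that all unused valleys stay deep.
The proof carries this out by the comparison principle alone.

\begin{lemma}[Building block]\label{lem:block}
Let $0<\eta\leq1/10$ and $0<\delta<1$. There are a continuous
plurisubharmonic function $v$ on $\C\times\{|\xi|<1\}$ and a measure
$\lambda\leq\MA(v)$, compactly supported in
$\{|z|<2\}\times\{|\xi|<\delta\}$, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\bigl|v-\log^+|z|\bigr|\leq2\eta$.
\item Every bounded plurisubharmonic $u\leq0$ on
$\{|z|<e\}\times\{|\xi|<\delta\}$ with $\MA(u)\geq\lambda$ satisfies
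$u(0,0)\leq-1/(6n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: Words and scales.}
Since $\frac{\eta}{2n}\sum_{k\geq1}(1-2\eta)^k=\frac{1-2\eta}{4n}\geq
\frac1{5n}$, we can choose $K$, and then $N>K$, with
\begin{equation}\label{eq:KN}
 \frac{\eta}{2n}\sum_{k=1}^K(1-2\eta)^k\geq\frac1{6n},
 \qquad \frac{(K+1)\log(4N)}{N}\leq\frac\eta4 .
\end{equation}
Let $Y$ be the set of $N$th roots of unity and put $\zeta=z^N-1$. The set
$\{|\zeta|<1\}$ has $N$ components $\Pi_y\ni y$, $y\in Y$, and $\zeta$ maps
each biholomorphically onto the unit disc.

A \emph{word} is a nonempty sequence of at most $K$ \emph{distinct}
elements of $Y$. Order $Y$ in some way and list the words
lexicographically, each word preceding its extensions. Make a second list
in the same manner from the reverse order of $Y$. (This is the standard
embedding of a tree in a product of two linear orders.) Let $i(\omega)$
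and $j(\omega)$ be the positions of $\omega$ in the two lists, and set
\[
 S_{\omega,1}=R\,(n+1)^{-i(\omega)},\qquad
 S_{\omega,l}=R\,(n+1)^{-j(\omega)}\quad(2\leq l\leq n-1).
\]
Here we use $n\geq3$. Define closed polydiscs
\[
 W_\omega=\{|\xi_l|\leq e^{-S_{\omega,l}}\text{ for all }l\},\qquad
 W'_\omega=\{|\xi_l|\leq e^{-S_{\omega,l}/2}\text{ for all }l\},
\]
and take $R$ so large that all of them lie in $\{|\xi|<\delta\}$. For the
empty sequence put $W'_\emptyset=\{0\}$. We record two facts.
\begin{enumerate}[label=(\alph*)]
\item If $\omega'$ is a proper extension of $\omega$, then
$W'_\omega\subset W_{\omega'}$. Indeed, $\omega'$ follows $\omega$ in both
lists.
\item If $\omega\neq\omega'$ have the same last letter, then
$S_{\omega,l}\geq(n+1)S_{\omega',l}$ for some $l$. Indeed, letters are not
repeated, so neither word extends the other. They therefore occur in
opposite orders in the two lists.
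\end{enumerate}

\emph{Step 2: The function and the measure.}
Put
\[
 s_0=\frac{\log|\zeta|}{\eta N},\qquad
 s_{\omega,l}=\frac{\log|\xi_l|}{S_{\omega,l}},\qquad
 \psi_\omega=\max_{1\leq l\leq n-1}\frac1n
 \Bigl(s_{\omega,l}+\sum_{i=1}^{n-1}s_{\omega,i}\Bigr).
\]
For $|\xi|<1$ define
\[
 v=\begin{cases}
 \eta\max\bigl\{s_0,\ -1,\ \max_{\omega\text{ ends in }y}\psi_\omega\bigr\},
   & z\in\Pi_y,\\
 \eta s_0, & |\zeta|\geq1 .
 \end{cases}
\]
Since $\psi_\omega<0$, we have $v=\eta s_0$ near $\{|\zeta|=1\}$. So $v$ is
continuous and plurisubharmonic. If $|\zeta|\geq1$, then $|\zeta|$ and
$\max\{1,|z|^N\}$ differ by a factor of at most $2$. If $|\zeta|<1$, then
$-\eta\leq v\leq0$ and $|z|^N<2$. As $(\log2)/N\leq\eta$, this proves (i).

For a word $\omega$ ending in $y$, put
\[
 h_\omega=\max\{s_0,s_{\omega,1},\dots,s_{\omega,n-1},-1\}
 \quad\text{on }\Pi_y\times\C^{n-1}.
\]
Let $\mathbb T_\omega\subset\Pi_y\times\C^{n-1}$ be the torus on which all
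these terms equal $-1$. These tori are pairwise disjoint. If
$\omega'\neq\omega$ also ends in $y$, then by (b) one of the negative
numbers $s_{\omega',l}$ is at most $-(n+1)$ on $\mathbb T_\omega$. Hence
$\psi_{\omega'}<-1$ there, and
\[
 v=\eta\max\{s_0,\psi_\omega,-1\}\quad\text{near }\mathbb T_\omega .
\]

Use $(\zeta,\xi)$ as coordinates. Consider the maximum of $-1$ and $n$
independent linear forms in the logarithms of the moduli of the
coordinates. Its real Monge--Amp\`ere measure, in the logarithmic
variables, is a point mass equal to the volume of the simplex of slopes.
Its complex Monge--Amp\`ere measure is therefore Haar measure on the torus
where all forms equal $-1$, multiplied by the absolute value of their
determinant and by a dimensional constant. The forms in $\psi_\omega$ arise
from the $s_{\omega,l}$ by the matrix $(I+J)/n$ of size $n-1$, where all
entries of $J$ are $1$. This matrix has determinant $n^{2-n}$. Thus near
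$\mathbb T_\omega$,
\[
 \MA(v)=n^{2-n}\MA(\eta h_\omega)\geq\MA\bigl(\tfrac\eta n h_\omega\bigr).
\]
The last measure is carried by $\mathbb T_\omega$. We set
$\lambda=\sum_\omega\MA(\frac\eta nh_\omega)$, so that
$\lambda\leq\MA(v)$.

\emph{Step 3: Backward induction.}
Let $u$ be as in (ii). Define $M_K=0$ and
$M_{k-1}=(1-2\eta)(M_k+\frac\eta{2n})$. We claim that
\begin{equation}\label{eq:induct}
 u\leq-M_k\quad\text{on }\{|z|^N\leq2\}\times W'_\omega
\end{equation}
for every $\omega$ of length $k$, $0\leq k\leq K$. Since
$M_0\geq1/(6n)$ by \eqref{eq:KN}, the case $k=0$ proves (ii).

The case $k=K$ is trivial. Assume \eqref{eq:induct} for length $k$, and
let $\omega$ have length $k-1$. For each letter $y$ not in $\omega$,
consider the word $\omega y$. The set $Q=\{h_{\omega y}<-1/2\}$ is a
polydisc in the coordinates $(\zeta,\xi)$, and its closure lies in
$\{|z|^N\leq2\}\times W'_{\omega y}$. On $\partial Q$ we have
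$h_{\omega y}=-1/2$, and in $Q$ we have
$\MA(u)\geq\MA(\frac\eta nh_{\omega y})$. The comparison principle gives
\[
 u\leq-M_k+\tfrac\eta n\bigl(h_{\omega y}+\tfrac12\bigr)\quad\text{in }Q .
\]
Put $M=M_k+\frac\eta{2n}$ and $I_y=\{z\in\Pi_y:s_0\leq-1\}$. Then
$u\leq-M$ on $I_y\times W_{\omega y}$. By (a),
\begin{equation}\label{eq:valleys}
 u\leq-M\quad\text{on }I_y\times W'_\omega,
 \qquad\text{for every }y\notin\omega .
\end{equation}

Now consider
\[
 p(z)=\frac1N\log\left|\frac{z^N-1}{\prod_{y\in\omega}(z-y)}\right|.
\]
It is subharmonic, and harmonic away from the points $y\notin\omega$. The
product has fewer than $K$ factors. Each has modulus at most $4$ for
$|z|\leq e$, and at least $1/(2N)$ for $|z|^N=2$. From \eqref{eq:KN} and the
maximum principle we get
\[
 p\geq1-\tfrac\eta4\ \text{ on }\{|z|=e\},\qquad
 p\geq-\eta-\tfrac\eta4\ \text{ on }\partial I_y,\qquad
 p\leq\tfrac\eta4\ \text{ on }\{|z|^N\leq2\}.
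\]
Fix $\xi\in W'_\omega$. The first two bounds, \eqref{eq:valleys} and
$u\leq0$ show, by the maximum principle for $u(\cdot,\xi)$, that
\[
 u(z,\xi)\leq\frac M{1+\eta}\Bigl(p(z)-1+\frac\eta4\Bigr)
 \quad\text{on }\{|z|<e\}\setminus\bigcup_{y\notin\omega}I_y .
\]
The third bound and \eqref{eq:valleys} then give, for $|z|^N\leq2$,
\[
 u(z,\xi)\leq-M\,\frac{1-\eta/2}{1+\eta}\leq-(1-2\eta)M=-M_{k-1}.
\]
This completes the induction.
\end{proof}

\begin{theorem}[Failure of the continuous subsolution theorem]
\label{thm:counter}
Let $n\geq3$ and let $\Omega$ be the ball of radius $3$ about $0$ in
$\C^n$. There are a finite measure $\nu$ with compact support in $\Omega$
and a function $v\in\PSH(\Omega)\cap C(\bOmega)$, with
$v|_{\partial\Omega}=0$ and $\MA(v)\geq\nu$, such that the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The unique bounded plurisubharmonic solution of $\MA(u)=\nu$ with
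zero boundary values is discontinuous at the origin.
\item Let $\mu\in J_0$ be normalized arc length on $\{|z|=3,\ \xi=0\}$.
Then $B_\nu(0,\mu)\geq1/(6n)$, but $C_\nu(T)=0$ for every Jensen current
$(\mu,T)$ at $0$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: Gluing the blocks.}
For $j\geq1$ put $b_j=(4^{-j},0,\dots,0)\in\C^{n-1}$, $r_j=4^{-j-1}$ and
$\eta_j=2^{-j}/10$. The balls $B(b_j,2r_j)$ are disjoint. Choose
$\delta_j\in(0,r_j^7)$ so small that the plurisubharmonic function
\[
 \ell(\xi)=\sum_j\frac5{|\log\delta_j|}\log\frac{|\xi-b_j|}4
\]
satisfies $\ell(0)>-1/(12n)$. All its terms are negative on $\Omega$, and
$\ell<-5$ on $D_j=\{|z|<e\}\times B(b_j,\delta_j)\subset\Omega$.

Let $(v_j,\lambda_j)$ be the block for $(\eta_j,\delta_j)$, translated by
$b_j$ in $\xi$. Put $v_0=\log^+|z|$ and
\[
 q_j=\eta_j\max\left\{\frac{\log|\xi-b_j|}{|\log r_j|},\,-7\right\},\qquad
 \widetilde v_j=\max\{v_j-4\eta_j,\ v_0+q_j\}.
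\]
Since $|v_j-v_0|\leq2\eta_j$, we have $\widetilde v_j=v_j-4\eta_j$ on
$D_j$, and $\widetilde v_j=v_0+q_j$ where $|\xi-b_j|\geq r_j$. The latter
formula extends $\widetilde v_j$ to $\C^n$. The series
\[
 V=v_0+\sum_j(\widetilde v_j-v_0)
\]
converges locally uniformly. Its partial sums are plurisubharmonic,
because locally they have the form $\widetilde v_j+\sum_{i\neq j}q_i$ or
$v_0+\sum_iq_i$. So $V$ is continuous and plurisubharmonic. On $D_j$ the
difference $V-v_j$ is plurisubharmonic, and hence
\[
 \nu:=\sum_j\lambda_j\leq\MA(V).
\]
The support of $\nu$ lies in $\{|z|\leq2,\ |\xi|\leq1/2\}$, and
$|V|\leq\log3+7\sum\eta_j<2$ on $\bOmega$. Therefore
\[
 v=\max\{V-2,\ |z|^2+|\xi|^2-9\}
\]
vanishes on $\partial\Omega$, satisfies $-4<v\leq0$, and equals $V-2$ near
the support of $\nu$. It is the required subsolution.

\emph{Step 2: Discontinuity.}
The bounded solution $u\leq0$ exists by \cite{K95} and is unique by the
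comparison principle. Lemma~\ref{lem:block}(ii) gives
$u(0,b_j)\leq-1/(6n)$ for all $j$. On the other hand, $\max\{v,\ell\}$ is
bounded and has zero boundary values. It equals $v$ on the open set
$\bigcup D_j$, which carries $\nu$. So it is a subsolution, and
$u(0,0)\geq\ell(0)>-1/(12n)$. Since $b_j\to0$, this proves (i).

\emph{Step 3: The duality gap.}
Let $u'\in\calA_\nu$, and let $h(z)$ be harmonic in $\{|z|<3\}$ with the
same boundary values as $u'(\cdot,0)$. Given $\eps>0$, continuity gives
$u'-h-\eps\leq0$ on $D_j$ for large $j$. By Lemma~\ref{lem:block}(ii),
$u'(0,b_j)\leq h(0)+\eps-1/(6n)$. Letting $j\to\infty$ and $\eps\to0$
gives $\Delta_\mu(u')\geq1/(6n)$.

Finally, $\phi=|\xi|^2(1+|z|^2)$ is plurisubharmonic, strictly so where
$\xi\neq0$, and $\Delta_\mu(\phi)=0$. Hence every Jensen current $(\mu,T)$
is carried by $\{\xi=0\}$, and so is $Hv:T$. This set is $\nu$-null and
$m(v)\geq1$, so $a_T=0$ almost everywhere.
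\end{proof}

\begin{remark}
For this measure every continuous competitor for $\varphi=0$ is at most
$-1/(6n)$ at the points $(0,b_j)$, and hence at the origin. Thus
$P_\nu0(0)<\widehat P_\nu0(0)$. So the hypothesis of tameness cannot be
weakened to $\calA_\nu\neq\emptyset$ in \eqref{eq:deficit} or in
Corollary~\ref{cor:approx}, while Theorem~\ref{thm:general} still
represents the discontinuous solution at every point.
\end{remark}

\section{Optimal Currents and the Linearized Equation}

For smooth strictly elliptic solutions, \cite[Section~6]{W26} identifies
an optimal Jensen measure with the harmonic measure of the linearized
operator. The minimizers in \eqref{eq:envelope} play the same part for
every tame measure, in the real and in the complex case.

\begin{theorem}[Weak linearization]
Let $\nu$ be tame and $\varphi\in C(\partial\Omega)$, and let $\mathcal O$
be the set of minimizers in \eqref{eq:envelope}.
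\begin{enumerate}[label=\textup{(\roman*)}]
\item For $\psi\in C(\partial\Omega)$ and $g\in L^\infty(\nu)$,
\[
 \frac d{dt}\Big|_{t=0^+}P_{(1+tg)^n\nu}(\varphi+t\psi)(x)
 =\min_{(\mu,T)\in\mathcal O}\left(\int\psi\,d\mu-\int g\,a_T\,d\nu\right).
\]
\item Suppose that $u\in\calA_\nu$ attains the supremum $P_\nu\varphi(x)$,
and let $(\mu,T)\in\mathcal O$. Then $Hu:T=a_T\nu$ in $\Omega$. If
$\nu=f\,dV$, and $A$ and $G$ are the Lebesgue densities of $Hu$ and $T$,
then
\[
 G=\frac{a_T}n\,(\det A)A^{-1}\quad\text{almost everywhere on }\{f>0\}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\calG=\calF$ and $\sigma=\delta_x$ in Lemma~\ref{lem:mult}. The left
side of (i) is a directional derivative of the finite superlinear
functional $\Phi$ at $(\varphi,1)$. By the Hahn--Banach theorem it is the
minimum of $\Lambda(\psi,g)$ over all linear $\Lambda\geq\Phi$ with
equality at $(\varphi,1)$. Each such $\Lambda$ is given by some
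$(\mu,T)\in\calT_x$ and $a\leq a_T$. By \eqref{eq:envelope}, equality at
$(\varphi,1)$ forces $a=a_T$ and $(\mu,T)\in\mathcal O$. Conversely, every
element of $\mathcal O$ defines such a $\Lambda$, by \eqref{eq:weak}.

In (ii) we have $Hu:T\geq a_T\nu$ and
\[
 (Hu:T)(\Omega)\leq\Delta_\mu(u)\leq\int\varphi\,d\mu-u(x)=C_\nu(T),
\]
so the two measures coincide. Let $\nu=f\,dV$. Since $Hu_\eps\to A$ almost
everywhere, \eqref{eq:moll} gives $\det A\geq f$, and Fatou's lemma gives
$A:G\leq a_Tf$. By Proposition~\ref{prop:ac}, on $\{f>0\}$,
\[
 a_Tf=n(f\det G)^{1/n}\leq n(\det A\det G)^{1/n}\leq A:G\leq a_Tf .
\]
Equality in the arithmetic-geometric mean inequality yields
$A^{1/2}GA^{1/2}=(a_Tf/n)I$. Where $a_T>0$, the first inequality also
yields $\det A=f$. The formula for $G$ follows.
\end{proof}

Thus $a_T/n$ is a weak Green function for the linearized operator. The
last formula establishes, on $\{f>0\}$ and with no regularity beyond
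continuity, the cofactor identity obtained formally in
\cite[Remarks~4.6 and~5.6]{W26}.

\end{document}
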